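\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fM}{\mathfrak m}
\newcommand{\fL}{\mathfrak l}
\newcommand{\ve}{\varepsilon}
\newcommand{\bd}{\partial}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title[Graph multilinks and Bennequin's inequality]{Tightness of fibered positively-twisted graph multilinks via Bennequin's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ishikawa's theorem that a fibered, positively-twisted graph multilink in $S^3$ is compatible with a tight contact structure exactly when its multiplicities all have the same sign. The necessity of this condition is deduced from Bennequin's inequality, applied to Legendrian curves on at most two of the tori of the splice decomposition at a time. It requires no model of the compatible contact structure.
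\end{abstract}

\maketitle

\section{Introduction}

By the work of W.~Thurston and H.~Winkelnkemper~\cite{tw} and of E.~Giroux~\cite{giroux}, a fibered link in a closed, oriented $3$-manifold determines a positive contact structure, which is said to be compatible with it. The same holds for fibered multilinks, also known as rational open books~\cite{behm, ishikawa2}, and one would like to read off from the multilink whether this contact structure is tight. M.~Ishikawa did so for positively-twisted Seifert multilinks in~\cite{ishikawa2}. The effect of cabling was studied by M.~Hedden~\cite{hedden}, by Ishikawa~\cite{ishikawa2}, and by K.~Baker, J.~Etnyre and J.~Van Horn-Morris~\cite{behm}.

A graph multilink is {\it positively-twisted} if it is spliced together from Seifert multilinks in homology spheres $\Sigma(a_1,\dots,a_k)$ with $a_1\cdots a_k>0$. As in~\cite{ishikawa}, we normalize all the $a_i$ to be positive, using~\cite[Proposition~7.3]{en}. The orientation of the multilink is then called {\it canonical} if the multiplicities of its components have a common sign. The purpose of this paper is to give a simpler proof of the following theorem.

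\begin{thm}[Ishikawa~{\cite[Theorem~1.1]{ishikawa}}]\label{thm:main}
Let $L$ be a fibered, positively-twisted graph multilink in $S^3$. Then the contact structure compatible with $L$ is tight if and only if the orientation of $L$ is canonical.
\end{thm}

The theorem applies to real singularities. Let $f,g:(\C^2,O)\to(\C,0)$ be non-zero holomorphic germs without common factor, and let $S_\ve$ be a small sphere around $O$. A.~Pichon and J.~Seade~\cite{pichon, ps} studied when the argument of $f\bar g$ fibers $S_\ve\setminus\{fg=0\}$ over the circle.

\begin{cor}[Ishikawa~{\cite[Corollary~1.2]{ishikawa}}]\label{cor:fg}
Whenever $f\bar g/|f\bar g|$ is a fibration of $S_\ve\setminus\{fg=0\}$, the contact structure compatible with it is overtwisted.
\end{cor}

Most of the work in~\cite{ishikawa} concerns the ``only if'' part. Starting from the Seifert case~\cite{ishikawa2}, two different compatible contact forms are built there by gluing along the splice tori, with several cases according to the signs of the multiplicities. An overtwisted disk is then carried from one form to the other.

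Our proof of this part needs none of these steps. Any compatible contact structure can be pushed close to the fiber surfaces, so each splice torus carries a Legendrian curve whose slope is almost that of the fiber surface. Seifert's algorithm on the torus shows that a multiplicity of the wrong sign makes these curves violate Bennequin's inequality. For example, if $f=x^2+y^3$ and $g=x^3+y^2$, the splice torus is unknotted and meets the fiber surfaces with slope $1$. The Legendrian curve is then a positive $(a,b)$-torus knot with $\tb=ab$, whereas tightness requires $\tb\le ab-a-b$. We assume neither the Seifert case, nor a cabling theorem, nor a classification of tight contact structures on solid tori.

Several ingredients have earlier sources. The proof of the ``if'' part is a compact version of the positive cabling argument of~\cite{behm, ishikawa2, ishikawa}. The final induction runs from the outermost Seifert piece inwards, as in~\cite{ishikawa}. The deformation in Lemma~\ref{lem:leaf} comes from Giroux's proof of the uniqueness of compatible contact structures~\cite{giroux}. Lemma~\ref{lem:slope} is a form of the monotonicity of slopes in tight solid tori, familiar from the work of Giroux~\cite{giroux2} and K.~Honda~\cite{honda} and used for cables in~\cite{eh}; here it is proved by counting crossings.

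The paper is arranged as follows. Section~2 describes positively-twisted graph multilinks by nested solid tori and puts their fibrations in a normal form. Section~3 treats the canonical orientation. In Section~4 we find the Legendrian curves and compare their slopes. Theorem~\ref{thm:main} and Corollary~\ref{cor:fg} are proved in Section~5.

\section{Preliminaries}

Let $V\subset S^3$ be a solid torus with oriented core $K_V$, and let $(\fM_V,\fL_V)$ be its preferred meridian-longitude pair. {\it Preferred coordinates} on $V$ are positively oriented coordinates $(r,\mu,\lambda)$, polar in $(r,\mu)$ and with $\mu,\lambda\in\R/2\pi\Z$, in which $\fM_V$ and $\fL_V$ are the $\mu$- and $\lambda$-circles. The {\it slope} of $a\fL_V+b\fM_V$, or of $a\bd_\lambda+b\bd_\mu$, is the point $b/a$ of the circle $\R\cup\{\infty\}$.

\subsection{Splicing and graph multilinks}

We follow~\cite{en}. Let $a_1,\dots,a_k$ be pairwise coprime positive integers, called {\it weights}. The Seifert fibered homology sphere $\Sigma(a_1,\dots,a_k)$ has oriented fibers $S_1,\dots,S_k$ of orders $a_1,\dots,a_k$, and its other fibers are regular. On the boundary of a fibered neighborhood $N(S_i)$, with preferred meridian-longitude pair $(\fM_i,\fL_i)$, the regular fiber is
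\begin{equation}\label{eq:H}
   H=\sigma_i\fM_i+a_i\fL_i,\qquad \sigma_i=\prod_{j\ne i}a_j,
\end{equation}
see~\cite[Lemma~7.5]{en}. To {\it splice} two such manifolds, one removes some $N(S_i)$ from each and glues the boundaries, interchanging meridian and longitude.

Suppose that splicing along a tree, the {\it splice diagram}, produces $S^3$. We call the unused fibers $S_i$ the {\it ends}. A positively-twisted graph multilink $L$ assigns an integer, the {\it multiplicity}, to each end. The components of $L$ are the ends of non-zero multiplicity, and there is at least one. The manifolds $\Sigma(a_1,\dots,a_k)\setminus\bigcup_i\Int N(S_i)$ are the {\it Seifert pieces}, and we call all their boundary components {\it splice tori}.

We take the diagram to be minimal. The reductions needed for this~\cite[Theorem~8.1]{en} delete an end of weight $1$ and multiplicity $0$, delete a piece with $k=2$, or merge two pieces whose fibers match. They keep the weights positive and preserve the non-zero multiplicities. If no piece remains, there are two ends, which form a positive Hopf link. We use two standard facts.
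\begin{itemize}
\item[(E1)] The linking number of two ends is a product of weights, hence positive~\cite[Theorem~10.1]{en}.
\item[(E2)] If $L$ is fibered, then $\lk(H,L)\ne0$ for the regular fiber $H$ of every Seifert piece~\cite[Theorem~11.2]{en}.
\end{itemize}

\subsection{Nested solid tori}

Regard $S^3$ as the unit sphere in $\C^2$. Let $V_0=\{|w|\le|z|\}$, with the coordinates given by $z=|z|e^{i\lambda}$ and $w=re^{i\mu}$, and let $S_0=\{z=0\}$, oriented by $\bd_\mu$.

\begin{dfn}
A {\it positive cabling system} is a finite rooted tree of solid tori with preferred coordinates, with root $V_0$, which satisfies the following condition. Each non-terminal $V$ carries the circle action generated by
\[
   H_V=p\,\bd_\lambda+q\,\bd_\mu,
\]
for some coprime $p,q>0$ depending on $V$, and the children of $V$ are disjoint thin invariant neighborhoods of oriented orbits in $\Int V$. The {\it ends} of the system are $S_0$ and the cores of the terminal solid tori.
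\end{dfn}

A child $W$ of $V$ is {\it central} if $K_W=K_V$, and it then inherits the coordinates of $V$. Two orbits other than $K_V$ have linking number $pq$. On and near a non-central child we may therefore choose the preferred coordinates so that $H_V=\bd_\lambda+pq\,\bd_\mu$, and we always do so. The slopes of $H_V$ on $\bd V$ and on $\bd W$ are thus
\[
   h_V=q/p\qquad\text{and}\qquad
   h'_W=\begin{cases} q/p&\text{if $W$ is central,}\\ pq&\text{otherwise.}\end{cases}
\]
We write $P_V$ for $V$ minus the interiors of its children. Up to isotopy, a system is determined by the tree, the pairs $(p,q)$ and the list of central children.

The next lemma is the description of graph links in $S^3$ by cabling, cf.~\cite[Theorem~9.2]{en}. We include a proof to keep track of the signs.

\begin{lemma}\label{lem:system}
The oriented ends of a positively-twisted graph multilink in $S^3$ are the ends of a positive cabling system, in which the $P_V$ are the Seifert pieces.
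\end{lemma}

\begin{proof}
This is clear for the Hopf link, so assume that there is a Seifert piece. By Alexander's theorem, at least one of the two sides of each splice torus is a solid torus. If $P$ is a piece and $W$ is a component of $S^3\setminus\Int P$, then the corresponding curve $\fM_i$ of $P$ is null-homologous in $W$. Hence, if $W$ is a solid torus, it can be identified with $N(S_i)$, and the Seifert fibration of $P$ extends over it.

Choose $V_0$ maximal among the sides which are solid tori. Suppose that a piece $P$ is adjacent to $V_0$ from outside. By maximality, all components of $S^3\setminus\Int P$ are solid tori. They are neighborhoods of fibers of a Seifert fibration of $S^3$, including all the exceptional fibers, so at least two of them are unknotted. The complement of one of these two is a solid torus strictly containing $V_0$, a contradiction. Thus $V_0$ is the exterior of an end $S_0$, which is unknotted.

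For every splice torus, the side not containing $S_0$ is a solid torus. Otherwise $S_0$ would lie in a knotted solid torus, with non-zero winding number by (E1), and would be knotted. These solid tori form a tree with root $V_0$. By the first paragraph, each non-terminal $V$ is Seifert fibered and its children are neighborhoods of fibers. Orient their cores as fibers, and orient $K_{V_0}$ so that it links $S_0$ positively. If $\bd V$ has index $1$ as a boundary component of the piece $P_V$, then $(\fM_V,\fL_V)=(\fL_1,\fM_1)$. So~\eqref{eq:H} gives $(p,q)=(\sigma_1,a_1)$, and both numbers are positive.
\end{proof}

From now on $L$ is given by such a system. Put
\[
   m_V=\lk(\fM_V,L),\qquad n_V=\lk(\fL_V,L).
\]
The multiplicity of $S_0$ is $n_{V_0}$, and that of the core of a terminal $V$ is $m_V$. Let $W$ and $W'$ denote children of $V$, and let $d_W\in\{1,p\}$ be the winding number of $W$ in $V$. Since $L\cap W$ is homologous to $m_WK_W$ in $W$, we have
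\begin{equation}\label{eq:rec}
   m_V=\sum_W d_Wm_W,\qquad
   n_W=d_Wn_V+\sum_{W'\ne W}\lk(K_W,K_{W'})\,m_{W'}.
\end{equation}
All the coefficients are positive, because $\lk(K_W,K_{W'})$ is $q$ or $pq$.

\subsection{Fibered multilinks and contact structures}

The multilink $L$ is {\it fibered} if there is a fibration $\theta:S^3\setminus L\to\R/2\pi\Z$ such that, near each component of multiplicity $m$, the form $\eta=d\theta$ equals $m\,d\mu+n\,d\lambda$ for some integer $n$. The fibration is unique up to isotopy~\cite[\S4]{en}. A positive contact form $\alpha$ is {\it compatible} with $L$ if $\eta\land d\alpha>0$ on $S^3\setminus L$ and $\alpha$ is positive along each component, oriented by the sign of its multiplicity. The first condition says that $\eta(R_\alpha)>0$, where $R_\alpha$ is the Reeb vector field. A compatible contact structure exists and is unique up to isotopy~\cite[Theorem~1.7]{behm}. Replacing $(L,\eta,\alpha)$ by $(-L,-\eta,-\alpha)$ preserves compatibility and does not change the plane field.

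For an oriented Legendrian link $\Lambda$, let $\tb(\Lambda)$ be the total linking number of $\Lambda$ with its push-off along the contact framing. The standard contact structure on $S^3$ is tight, and in any tight contact structure on $S^3$ we have {\it Bennequin's inequality}
\begin{equation}\label{eq:benn}
   \tb(\Lambda)\le-\chi(F)
\end{equation}
for every Seifert surface $F$ of $\Lambda$ without closed components~\cite{bennequin, eliashberg}.

We finish with a normal form for the fibration. For each non-terminal $V$, let $C_V=\{r\ge r_V\}\subset V$ be any collar of $\bd V$ disjoint from the children. For terminal $V$, let $C_V=V\setminus K_V$. Enlarge $C_{V_0}$ by adding $S^3\setminus(V_0\cup S_0)$ to it.

\begin{lemma}\label{lem:eta}
If $L$ is fibered, then $(m_V,n_V)\ne(0,0)$ for all $V$, and the fibration can be chosen so that
\[
   \eta=m_V\,d\mu+n_V\,d\lambda\ \text{ on $C_V$},\qquad
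   \eta(H_V)=pn_V+qm_V\ne0\ \text{ on $P_V$}.
\]
\end{lemma}

\begin{proof}
On the complement of the ends, take a closed $1$-form with periods $2\pi\lk(\,\cdot\,,L)$. After adding an exact form, it satisfies the first formula near every $C_V$. Average it on each $P_V$ over the circle action. This changes nothing on $C_V$ or near $\bd P_V$, where the form is already invariant, so we obtain a smooth closed form $\eta$ with the same periods. By Cartan's formula, $\eta(H_V)$ is constant on $P_V$. Its value on $\bd V$ is $pn_V+qm_V$, which is non-zero by (E2). Hence $\eta$ has no zeros on the pieces and $(m_V,n_V)\ne(0,0)$ for all $V$. (If there is no piece, the latter holds because $L$ is non-empty.) So $\eta$ has no zeros, extends without zeros over the ends of multiplicity $0$, and integrates to a fibration for $L$.
\end{proof}

\section{Compatible contact structures in the canonical case}

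\begin{prop}\label{prop:tight}
If $L$ is fibered and has no negative multiplicity, then it is compatible with the standard contact structure on $S^3$.
\end{prop}

\begin{proof}
Call a $1$-form {\it admissible} on a solid torus if, in preferred coordinates,
\[
   \alpha=r^2d\mu+G(r^2)\,d\lambda\qquad\text{with $G>0$ and $G'<0$}.
\]
Such a form is a positive contact form, since $G-r^2G'>0$. Its Reeb vector field is a positive multiple of $\bd_\lambda-G'\bd_\mu$, so both of its coefficients are positive.

We build a copy of the cabling system of $L$ together with a contact form, working from the root. Start with the standard form $r^2d\mu+(1-r^2)d\lambda$ on $S^3$, which is admissible on $V_0$. Suppose that a non-terminal $V$ has been placed and that $\alpha$ is admissible on it. Keeping $G$ fixed near $\bd V$ and keeping $G'<0$, change $G$ so that $G'=-q/p$ on a smaller concentric solid torus $V'$. The new function is positive because it is decreasing. The linear path from the old form to the new one consists of admissible forms, so by Gray's theorem the contact structure changes only by an isotopy.

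On $V'$ we now have $R_\alpha=H_V/c$ for a constant $c>0$. Place the children of $V$ in $\Int V'$. We check that $\alpha$ is admissible on them if they are thin. This is clear for a central child. Any other orbit has a neighborhood $D^2\times S^1$ on which $H_V=\bd_\tau$ and $\alpha=c\,d\tau+\beta$, where $\beta$ is a $1$-form on $D^2$ with $d\beta>0$. By Darboux's theorem for area forms, there are polar coordinates $(\rho,\phi)$ near the center of $D^2$ and a function $u$ such that $\beta=\rho^2d\phi+du$. Set $\lambda'=\tau+u/c$ and $\mu'=\phi+pq\lambda'$. Then $H_V=\bd_{\lambda'}+pq\,\bd_{\mu'}$, so $(\rho,\mu',\lambda')$ are preferred coordinates, and
\[
   \alpha=\rho^2d\mu'+(c-pq\rho^2)\,d\lambda'
\]
is admissible for small $\rho$. Thus the construction continues to the terminal solid tori.

Choose $\eta$ by Lemma~\ref{lem:eta}, with the collars $V\setminus\Int V'$. By~\eqref{eq:rec}, all $m_V$ and $n_V$ are non-negative. On $C_V$, the vector field $R_\alpha$ is a combination of $\bd_\mu$ and $\bd_\lambda$ with positive coefficients, so $\eta(R_\alpha)>0$. On the rest of $P_V$ we have $\eta(R_\alpha)=(pn_V+qm_V)/c>0$. Finally, $R_\alpha$ is positively tangent to every end. This gives $\alpha>0$ along $L$, and $\eta(R_\alpha)>0$ along the ends of multiplicity $0$. Hence $\alpha$ is compatible with $L$.
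\end{proof}

\section{Legendrian curves on the splice tori}

Let $\xi$ be a contact structure on $S^3$. By a {\it closed leaf} on $\bd V$ we mean an essential simple closed curve on $\bd V$ which is Legendrian and along which $\xi$ is transverse to $\bd V$. Its contact framing is the framing given by $\bd V$. Consequently, if parallel Legendrian copies of it have total class $a\fL_V+b\fM_V$, they form an $(a,b)$-cable of $K_V$ with
\begin{equation}\label{eq:tb}
   \tb=ab.
\end{equation}

\begin{lemma}\label{lem:leaf}
Suppose that $L$ is fibered. For each $V$, let $I_V$ be an open arc of $\R\cup\{\infty\}$ containing $-n_V/m_V$. Then, after an isotopy of the compatible contact structure, each $\bd V$ has a closed leaf with slope in $I_V$.
\end{lemma}

\begin{proof}
Take $\eta$ as in Lemma~\ref{lem:eta} and let $\alpha$ be a compatible contact form. Near a component of multiplicity $m$, the $2$-form $r\,dr\land\eta$ is smooth, and along the component it is $m$ times the area form of the meridian disk. Hence $\alpha\land r\,dr\land\eta>0$ on a thin tubular neighborhood of $L$, which we take disjoint from the splice tori. Let $\psi$ be a smooth function which is a positive constant outside this neighborhood, and inside it is a non-decreasing function of $r$, equal to $r^2$ near $L$. For $t\ge0$, the smooth form $\alpha_t=\alpha+t\psi\eta$ satisfies
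\[
   \alpha_t\land d\alpha_t=\alpha\land d\alpha+t\psi\,\eta\land d\alpha+t\,\alpha\land d\psi\land\eta>0.
\]
By Gray's theorem, $\ker\alpha_t$ is isotopic to $\ker\alpha$.

As $t\to\infty$, the planes $\ker\alpha_t$ converge uniformly along $\bd V$ to $\ker(m_Vd\mu+n_Vd\lambda)$. So for large $t$ the characteristic foliation of every $\bd V$ is non-singular, and all its tangent lines have slopes in $I_V$. This remains true after a $C^\infty$-small isotopy, and a generic such isotopy makes the characteristic foliations Morse--Smale~\cite[\S4.6]{geiges}. A non-singular Morse--Smale foliation has a closed orbit. The tangent vectors of this orbit lie in one of the two open convex cones determined by $I_V$. Their integral, which gives the homology class of the orbit, lies in the same cone.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{lem:slope}
Let $\xi$ be a tight contact structure on $S^3$, and suppose that each $\bd V$ has a closed leaf, of slope $s_V$.
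\begin{itemize}
\item[(1)] Every $s_V$ is finite, and $s_{V_0}\le0$.
\item[(2)] If $W$ is a child of $V$ and $s_V<h_V$, then $s_W\le h'_W$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) A meridional closed leaf would be an unknot with $\tb=0$. A closed leaf of positive slope on $\bd V_0$ would be an $(a,b)$-torus knot with $a,b>0$ and $\tb=ab$, and this knot has a Seifert surface with $-\chi=ab-a-b$. Both contradict~\eqref{eq:benn}.

(2) Suppose that $s_W>h'_W$. We draw links in $V\setminus K_V$ by projecting them radially to the torus $\bd V$. Choose an integer $k>0$ such that $ks_V$ and $ks_W$ are integers. Let $\Lambda_W$ consist of parallel Legendrian copies of the closed leaf on $\bd W$, with total class $k\fL_W+ks_W\fM_W$. We claim that, up to smooth isotopy, $\Lambda_W$ has a diagram obtained from parallel straight curves of total class $N\fL_V+a\fM_V$ by inserting a braid with $c_0$ crossings in a small box, where
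\begin{equation}\label{eq:inner}
   N>0,\qquad a/N\ge h_V,\qquad \tb(\Lambda_W)\ge Na+c_0.
\end{equation}
If $W$ is central, take $(N,a)=(k,ks_W)$ and $c_0=0$. Otherwise put $j=k(s_W-pq)>0$. The knot $K_W$ is a $(p,q)$-curve on a torus parallel to $\bd V$, and this torus gives it the framing $pq$. So $\Lambda_W$ is obtained from $k$ parallel copies of $K_W$ on that torus by inserting $j$ times a $1/k$-twist of the $k$ strands. Thus $(N,a)=(kp,kq)$ and $c_0=(k-1)j$, while~\eqref{eq:tb} gives $\tb(\Lambda_W)=k^2s_W=Na+kj$. This proves the claim.

Put $b=Ns_V$, which is an integer. Since $s_V<h_V$, we have $b<a$. Let $\Lambda_V$ consist of parallel Legendrian copies of the closed leaf on $\bd V$, with total class $N\fL_V+b\fM_V$, and consider
\[
   \Lambda=\Lambda_W\cup(-\Lambda_V).
\]
Drawing $\Lambda_V$ as straight curves which miss the box, we obtain a diagram of $\Lambda$ with $c=c_0+N(a-b)$ crossings. We have $\tb(\Lambda_V)=Nb$. Also $\lk(\Lambda_W,\Lambda_V)=Nb$, since $\Lambda_W$ is homologous to $NK_V$ in $\Int V$. Hence~\eqref{eq:inner} gives
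\[
   \tb(\Lambda)=\tb(\Lambda_W)+Nb-2Nb\ \ge\ c.
\]

Now apply Seifert's algorithm to this diagram. Smoothing all crossings according to the orientation yields disjoint circles on $\bd V$ with total class $(a-b)\fM_V\ne0$. The essential ones among them are parallel to each other, so they are meridians. Therefore the circles bound disjoint disks in $V$, say $d\ge1$ in number. Joining these disks by a half-twisted band at each crossing gives a Seifert surface $F$ of $\Lambda$ with
\[
   -\chi(F)=c-d<\tb(\Lambda).
\]
This contradicts~\eqref{eq:benn}.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:fg}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the orientation of $L$ is canonical, apply Proposition~\ref{prop:tight} to $L$ or to $-L$.

Conversely, suppose that the compatible contact structure is tight. Let $Z$ be the finite set consisting of $0$, $\infty$ and all the positive numbers $h_V$ and $h'_W$. For each $V$, choose an open arc $I_V$ around $-n_V/m_V$ which contains no point of $Z$, except possibly $-n_V/m_V$ itself. Lemma~\ref{lem:leaf} provides closed leaves of slopes $s_V\in I_V$, and Lemma~\ref{lem:slope} applies to them. We show by induction from the root that, after replacing $L$ by $-L$ if necessary, every $V$ satisfies
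\begin{equation}\label{eq:ind}
   m_V\ge0,\qquad n_V\ge0,\qquad\text{and}\quad s_V<h_V\ \text{ if $V$ is not terminal}.
\end{equation}

If $m_{V_0}n_{V_0}<0$, then $s_{V_0}\in I_{V_0}\subset(0,\infty)$, contrary to Lemma~\ref{lem:slope}\,(1). So we can choose the sign of $L$ such that $m_{V_0},n_{V_0}\ge0$. Since $s_{V_0}\le0$, the root satisfies~\eqref{eq:ind}.

Suppose that $V$ satisfies~\eqref{eq:ind}, and let $W$ be a child of $V$. Lemma~\ref{lem:slope}\,(2) gives $s_W\le h'_W$. By Lemma~\ref{lem:eta}, the constant $\eta(H_V)=pn_V+qm_V$ is positive. Evaluating it on $\bd W$, we find
\[
   n_W+h'_Wm_W>0.
\]
If $m_W<0$, this says that $-n_W/m_W\in(h'_W,\infty)$. Then $s_W\in I_W\subset(h'_W,\infty)$, a contradiction. Thus $m_W\ge0$ for all children $W$ of $V$, and~\eqref{eq:rec} then gives $n_W\ge0$ for all of them.

It remains to check that $s_W<h_W$ when $W$ is not terminal. Otherwise $s_W$ lies in the interval $[h_W,h'_W]\subset(0,\infty)$. This interval does not contain $-n_W/m_W$, because $m_W,n_W\ge0$, and its endpoints belong to $Z$. It is therefore disjoint from $I_W$, a contradiction.

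This proves~\eqref{eq:ind}. The multiplicities of $L$ are $n_{V_0}$ and the numbers $m_V$ for terminal $V$, so none of them is negative. Hence the orientation of $L$ is canonical.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fg}]
The link of the plane curve $\{fg=0\}$, with its complex orientation, has a splice diagram with positive weights~\cite[Appendix to Chapter~I]{en}. The multilink fibered by $f\bar g/|f\bar g|$ is supported on this link. Its multiplicities are positive on the branches of $f$ and negative on those of $g$, cf.~\cite[Proposition~3.1]{pichon}. So it is positively-twisted and its orientation is not canonical, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
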